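# A short, self-contained proof of the capacity optimality of OAMP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Liang and Ping showed that orthogonal approximate message passing (OAMP), used with a matched code, achieves the replica constrained capacity of a large unitarily invariant system. We give a short proof of this theorem, including the state evolution that the original proof imports. The scalar analysis reduces to one parametrized curve. State evolution follows because the increments of the message errors are asymptotically orthogonal, so the Haar matrix maps each of them to a fresh Gaussian vector.

## 1. Previous work and what is new

The result is Theorems 1 and 2 of Liu, Liang and Ping [1]. It builds on the I-MMSE identity [2], the MSE transfer chart [3], and the analogous theorem for AMP [4]. Later extensions, such as [5], build on [1]. I know of no simpler proof than the one in [1], which has two layers.

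* **Scalar layer.** The recursion is rewritten with a memory term and then relaxed to a "variational transfer function". The relaxation is shown to preserve fixed points and decodability, and an area is evaluated by two chains of substitutions. This takes Propositions 1–2, Lemmas 3–7 and Appendices C–E.
* **Probabilistic layer.** State evolution for the decoder (Lemma 2 there) is asserted by combining results for Haar matrices and separable denoisers [6, 7] with a result for Gaussian matrices and non-separable denoisers [8]. General theorems for Haar matrices and non-separable denoisers are proved in [9, 10].

This paper simplifies both layers.

1. Section 3 replaces the whole scalar layer. We follow the precision entering the linear estimator, so no memory term or relaxation arises. The decoding criterion becomes the one-line identity (7).
2. Section 4 proves the required state evolution directly. We compute a diagonal Gram matrix for an ideal Gaussian process *before* looking at the Haar matrix. The induction then has no regression coefficients, divergences or covariance recursion to track. This is the main new step. It is special to posterior-mean decoding, which is the case the theorem concerns.

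Beyond elementary probability and the invariance of Haar measure, the proof uses only the **I-MMSE identity** [2]. For a complex random vector $x$ with finite second moment and independent $z\sim\mathcal{CN}(0,I)$,
$$I(x;\sqrt\rho\,x+z)=\int_0^\rho \mathbb E\big\|x-\mathbb E[x\mid\sqrt t\,x+z]\big\|_2^2\,dt .$$

**Credit for ideas.** OAMP, its orthogonality principle and the monotonicity of its transfer functions are from Ma and Ping [11]. Conditioning on past iterates is due to Bolthausen [12], and was adapted to Haar matrices in [6, 7]. We use it in the sequential form of Lu [13], as does [10]. The covariance pattern behind our Lemma 3 appears in [14, 15], where state evolution is an input; we use the pattern to prove state evolution. Independent increments also underlie incremental AMP [16]. Our area calculation condenses the one in [1], using a primitive familiar from [17, 18].

As in [1], the capacity is the replica expression, and the theorem is conditional on having matched codes. We do not prove the replica conjecture or the existence of such codes.

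## 2. Setting and statement

For $u,v\in\mathbb C^N$, put $\langle u,v\rangle=u^Hv/N$ and $|u|^2=\langle u,u\rangle$. Write $u\approx v$ if $|u-v|\to0$ in probability as $N\to\infty$, and likewise for scalars. "Standard Gaussian" means $\mathcal{CN}(0,I)$. Logarithms are natural.

### The channel

**(H1)** We observe $y=Ax+n$, where $n\sim\mathcal{CN}(0,s^{-1}I)$ and $s$ is the SNR. Moreover:

* $A=U^H\Sigma V$ is a singular value decomposition with $V$ Haar unitary, and $V$, $(U,\Sigma)$, $x$, $n$ are independent.
* The codeword $x\in\mathbb C^N$ has any law with $\mathbb E|x|^2=1$ and $|x|^2\approx1$.
* The empirical spectral law of $D=s\Sigma^H\Sigma$ converges almost surely to the law of a bounded variable $L\ge0$ with $\mathbb EL=s$.

We take $L$ nonconstant, as is needed to define the inverse transfer function in [1]. Constant $L$ corresponds to the ordinary Gaussian channel.

For $\tau>0$, define
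$$g(\tau)=\mathbb E\frac1{L+\tau},\qquad r(\tau)=\frac1{g(\tau)}-\tau=\frac{\mathbb E[L/(L+\tau)]}{\mathbb E[1/(L+\tau)]}.$$
The function $g$ decreases strictly to $0$. The function $r$ is positive and tends to $s$. It is strictly increasing because $r'=\operatorname{Var}\big(1/(L+\tau)\big)/g^2$. Hence
$$\kappa(r(\tau))=g(\tau)=\frac1{r(\tau)+\tau}\tag{1}$$
defines a continuous, strictly decreasing function $\kappa$ on $(r(0+),s)$, with $\kappa(s-)=0$. Set $\kappa=\infty$ on $(0,r(0+)]$.

### The replica capacity

Let $X\sim P_X$ be a nonconstant input symbol of unit power. Let $m(\rho)$ be its MMSE given $\sqrt\rho X+Z$, where $Z\sim\mathcal{CN}(0,1)$. The function $m$ is continuous and positive, and linear estimation gives $m(\rho)\le1/(1+\rho)$.

**(H2)** The equation $m(\rho)=\kappa(\rho)$ has exactly one solution $\rho^*\in(0,s)$. Put $v^*=m(\rho^*)$.

Let $\mathcal S(\zeta)=\mathbb E(L/s-\zeta)^{-1}$ be the Stieltjes transform of the limiting spectrum of $A^HA$, and let $\mathcal R(\zeta)=\mathcal S^{-1}(-\zeta)-1/\zeta$ be its R-transform. The replica constrained capacity is
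$$C_{\rm Rep}=I(X;\sqrt{\rho^*}X+Z)+\int_0^{sv^*}\mathcal R(-\zeta)\,d\zeta-\rho^*v^*.\tag{2}$$

### The decoder

Let $Y_\rho=\rho x+\sqrt\rho\,z$, with $z$ an independent standard Gaussian. The posterior of $x$ given $Y_\rho=b$ is proportional to
$$\exp\big(2\operatorname{Re}x^Hb-\rho\,x^Hx\big)\,\mathbb P(dx).\tag{3}$$
Its mean $f_\rho(b)$ is the a posteriori probability decoder. Put $\psi_N(\rho)=\mathbb E|f_\rho(Y_\rho)-x|^2\le1$.

**(H3)** The functions $\psi_N$ converge pointwise to a function $\psi$. At each $\rho\in(0,s)$, $\psi$ is left-continuous, and
$$|f_\rho(Y_\rho)-x|^2\approx\psi(\rho),\qquad f_\rho(Y')\approx f_\rho(Y_\rho)\ \text{ for all random }Y'\approx Y_\rho.\tag{4}$$
We call the second condition in (4) *stability*.

Assumption 2 of [1] asks that the decoder be Lipschitz and that its normalized squared error have a limit. We read it in the standard way [8, 9]: the Lipschitz constant $K$ does not depend on $N$, and the squared error on the Gaussian channel converges to the transfer curve. This implies (H3). Stability is immediate. Left-continuity follows by applying $f_\rho$ to $Y_{\rho-\delta}$, which gives
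$$\sqrt{\psi(\rho)}\le\sqrt{\psi(\rho-\delta)}\le\sqrt{\psi(\rho)}+K(\delta+\sqrt\delta).$$

As in [1], the **rate** is $R=\int_0^\infty\psi$. To see its meaning, let $x$ be uniform on a codebook $\mathcal C$. By I-MMSE,
$$0\le\tfrac1N\log\#\mathcal C-\int_0^\rho\psi_N=\tfrac1NH(x\mid Y_\rho)\le\max_iH(x_i\mid Y_{\rho,i}).$$
So the code rate is asymptotically at least $R$. For a fixed finite constellation, Fano's inequality makes the right side vanish as $\rho\to\infty$, uniformly in $N$. The code rate then converges to $R$.

### The algorithm

We scale each OAMP message by its precision. Starting from $a_0=0$ and $\tau_0=1$, OAMP computes
$$\begin{aligned}
\rho_t&=r(\tau_t),& b_t&=\frac{(sA^HA+\tau_tI)^{-1}(sA^Hy+a_t)}{g(\tau_t)}-a_t,\\
\tau_{t+1}&=\frac1{\psi(\rho_t)}-\rho_t,\qquad& a_{t+1}&=\frac{\hat x_t}{\psi(\rho_t)}-b_t,\quad\text{where }\hat x_t=f_{\rho_t}(b_t).
\end{aligned}\tag{5}$$
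If $\psi(\rho_t)=0$, it stops with $\tau_{t+1}=\infty$ and keeps $\hat x_t$ as its output. OAMP is **error-free** if $\lim_t\lim_N|\hat x_t-x|^2=0$, the inner limit being in probability.

**Theorem 1** ([1, Theorems 1 and 2]). *Assume (H1)–(H3), and put $\phi=\min(m,\kappa)$.*

**(a)** *The capacity is an area:*
$$C_{\rm Rep}=\int_0^s\phi=\int_0^{\rho^*}\!m+\int_{\rho^*}^s\!\kappa=\int_0^{\rho^*}\!m+\log v^*+\mathbb E\log\Big(L+\frac1{v^*}-\rho^*\Big).$$

**(b)** *OAMP is error-free if and only if $\psi<\kappa$ on $(0,s)$.*

**(c)** *Consider a sequence of code families with $\psi<\phi$ and $\psi\to\phi$ pointwise on $(0,s)$. Then OAMP is error-free for each family, and $R\to C_{\rm Rep}$. Conversely, if all $x_i\sim P_X$ and OAMP is error-free, then $R\le C_{\rm Rep}$.*

In [1], the functions $m,\psi,\kappa,\phi$ are called $\hat\phi^{\mathcal S}_{\rm SE},\hat\phi^{\mathcal C}_{\rm SE},\eta_{\rm SE}^{-1},\hat\phi^*_{\rm SE}$, and the last expectation in (a) is written as a normalized log-determinant. Part (a) does not use (H3), and part (b) does not use (H2).

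## 3. Proof of the theorem

We use the following proposition, which is proved in Section 4.

**Proposition 2** (state evolution). *Under (H1) and (H3), $|\hat x_T-x|^2\approx\psi(\rho_T)$ for every fixed iteration $T$ that the algorithm reaches.*

**Proof of (a).** By (1), $m<\kappa$ on the part of the curve where $\tau<1$. Near $s$ we have $m>\kappa$. By continuity and (H2), $\phi=m$ to the left of $\rho^*$ and $\phi=\kappa$ to its right. By I-MMSE, $\int_0^{\rho^*}m$ is the first term of (2).

Since $\mathcal S(-\tau/s)=sg(\tau)$, the definition of $\mathcal R$ says that $s\mathcal R(-sg(\tau))=r(\tau)$. So $v\mapsto s\mathcal R(-sv)$ is the inverse of $\kappa$. In particular, $m=\kappa$ is the replica fixed-point equation. Slicing the region under $\kappa$ horizontally gives
$$\int_{\rho^*}^s\kappa=\int_0^{v^*}\big(s\mathcal R(-sv)-\rho^*\big)\,dv,$$
which is the rest of (2).

For the last equality in (a), let
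$$B(\tau)=\mathbb E\log\frac{L+\tau}{r(\tau)+\tau}.$$
Then $B(\infty)=0$, and (1) gives $B'=g-(r'+1)g=-gr'$. The parameter of the point $(\rho^*,v^*)$ is $\tau^*=1/v^*-\rho^*$. Hence $\int_{\rho^*}^s\kappa=\int_{\tau^*}^\infty gr'=B(\tau^*)$, as required. ∎

**Proof of (b).** Multiplying likelihoods in (3) shows that independent observations $\delta_ix+\sqrt{\delta_i}z_i$ give the same posterior as their sum. So raising the SNR from $\rho$ to $\rho+\delta$ amounts to an extra independent observation at SNR $\delta$.

Estimating the residual $x-f_\rho(Y_\rho)$ linearly from this observation gives $1/\psi(\rho+\delta)\ge1/\psi(\rho)+\delta$. Starting from the estimate $0$ gives $1/\psi(\rho)\ge1+\rho$ in the same way. Therefore
$$G(\tau)=\frac1{\psi(r(\tau))}-r(\tau)\in[1,\infty]\quad\text{is nondecreasing.}\tag{6}$$
Since $\tau_{t+1}=G(\tau_t)$ and $\tau_0=1$, both $\tau_t$ and $\rho_t$ are nondecreasing.

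The sequence $\tau_t$ cannot pass a point $\tau$ with $G(\tau)\le\tau$. By left-continuity, any finite limit of the sequence is such a point. Now (1) gives
$$G(\tau)-\tau=\frac1{\psi(r(\tau))}-\frac1{\kappa(r(\tau))}.\tag{7}$$
So $\tau_t\to\infty$, possibly in finitely many steps, exactly when $\psi<\kappa$ on $(0,s)$. By Proposition 2, the limiting error at iteration $t$ is $\psi(\rho_t)=1/(\tau_{t+1}+\rho_t)$. As $0<\rho_t<s$, this tends to zero exactly when $\tau_t\to\infty$. ∎

**Proof of (c).** If $\psi<\kappa$ on $(0,s)$, then $\psi(s-)=0$. Being nonincreasing, $\psi$ vanishes on $[s,\infty)$. By (a),
$$C_{\rm Rep}-R=\int_0^s(\phi-\psi).$$
The first assertion follows from (b) and bounded convergence. For the converse, (b) gives $\psi<\kappa$, and symbol-by-symbol estimation gives $\psi\le m$. So the integrand is nonnegative. ∎

## 4. Proof of state evolution

From Section 3 we use only the first two paragraphs of the proof of (b), which do not rely on Proposition 2. Fix $T$. Write $\Delta c_t=c_t-c_{t-1}$, where sequences are zero at index $-1$ unless stated otherwise.

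### Step 1. The error recursion

Put $p_t=a_t-\tau_tx$ and $q_t=b_t-\rho_tx$. We can write $sVA^Hn=s\Sigma^HUn=D^{1/2}w$, where $w$ is standard Gaussian and independent of $(x,D,V)$. Then (5) becomes
$$p_0=-x,\qquad Vq_t=\mathsf L_t(Vp_t),\qquad p_{t+1}=\mathsf N_t(q_t),\tag{8}$$
with
$$\mathsf L_t(u)=\frac{(D+\tau_tI)^{-1}(D^{1/2}w+u)}{g(\tau_t)}-u,\qquad \mathsf N_t(u)=\frac{f_{\rho_t}(\rho_tx+u)-x}{\psi(\rho_t)}-u.$$
Neither map involves $V$.

### Step 2. Feed each map a Gaussian random walk

Take independent standard Gaussians $z_j,z'_j$, independent of $(x,D,w)$. Define
$$P_t=\sum_{j=0}^t\sqrt{\Delta\tau_j}\,z_j,\qquad Q_t=\sum_{j=0}^t\sqrt{\Delta\rho_j}\,z'_j,$$
$$\tilde Q_t=\mathsf L_t(P_t),\qquad \tilde P_0=-x,\qquad\tilde P_{t+1}=\mathsf N_t(Q_t).$$

**Lemma 3.** *The Gram matrix of each of the lists*
$$(\Delta\tilde P_0,\Delta Q_0,\Delta\tilde P_1,\dots,\Delta\tilde P_T),\qquad(\Delta P_0,\Delta\tilde Q_0,\Delta P_1,\dots,\Delta\tilde Q_T)$$
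*converges in probability to $\operatorname{diag}(\Delta\tau_0,\Delta\rho_0,\Delta\tau_1,\dots)$.*

*Proof.* Both maps turn a walk $W$, with $\langle W_i,W_j\rangle\approx c_{\min(i,j)}$, into
$$W'_j=e_j/v_j-W_j,$$
where $e_j$ is the numerator in the definition of the map.

* For $\mathsf L$, $(W_j,c_j,v_j)=(P_j,\tau_j,g(\tau_j))$.
* For $\mathsf N$, $(W_j,c_j,v_j)=(Q_j,\rho_j,\psi(\rho_j))$. We include the index $-1$, with $e_{-1}=-x$ and $v_{-1}=1$, so that $W'_{-1}=\tilde P_0$.

We claim that in both cases
$$\langle e_i,e_j\rangle\approx v_{\max(i,j)},\qquad\langle W_i,e_j\rangle\approx c_{\min(i,j)}\,v_j.\tag{9}$$
Given (9), we have $\langle W_i,W'_j\rangle\approx0$ for all $i,j$. Then, for $i\le j$,
$$\langle W'_i,W'_j\rangle\approx\langle e_i,W'_j\rangle/v_i\approx1/v_i-c_i .$$
This equals $\rho_i$ for $\mathsf L$ and $\tau_{i+1}$ for $\mathsf N$. Taking differences proves the lemma.

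*Proof of (9) for $\mathsf L$.* Given $D$, different coordinates are independent and Gaussian, with bounded variances. At a coordinate where $D$ has entry $d$, the two products in (9) have means
$$\frac{d+\tau_{\min(i,j)}}{(d+\tau_i)(d+\tau_j)}=\frac1{d+\tau_{\max(i,j)}}\qquad\text{and}\qquad\frac{\tau_{\min(i,j)}}{d+\tau_j}.$$
These are bounded continuous functions of $d\ge0$. Chebyshev's inequality and (H1) give (9).

*Proof of (9) for $\mathsf N$.* We have $|e_{-1}|^2\approx1$ by (H1), and $\langle Q_i,e_{-1}\rangle\approx0$ by independence. Now fix $j\ge0$. Put $Y^i=\rho_ix+Q_i$, $f=f_{\rho_j}$ and $\mathcal F=\sigma(Y^0,\dots,Y^j)$. The posterior of $x$ given $\mathcal F$ is (3) with $\rho=\rho_j$ and $b=Y^j$.

We first show that the orthogonality principle holds in probability:
$$\langle h,e_j\rangle\approx0\quad\text{for every $\mathcal F$-measurable $h$ with $\mathbb E|h|^2$ bounded.}\tag{10}$$
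Let $\xi=2\operatorname{Re}\langle h,x-f(Y^j)\rangle$ and $\Lambda(\theta)=\log\mathbb E[e^{\theta\xi}\mid\mathcal F]$. Tilting (3) by $e^{\xi}$ replaces $b$ by $b+h/N$. Since $\Lambda$ is convex with $\Lambda(0)=\Lambda'(0)=0$, stability gives
$$0\le\Lambda(1)\le\Lambda'(1)=2\operatorname{Re}\big\langle h,\,f(Y^j+h/N)-f(Y^j)\big\rangle\approx0.$$
Thus $\mathbb E[e^\xi-1-\xi\mid\mathcal F]\approx0$. The function $e^\xi-1-\xi$ is nonnegative, and is bounded away from zero outside any neighbourhood of $0$. So $\xi\approx0$. Multiplying $h$ by $\sqrt{-1}$ handles the imaginary part and proves (10).

For $i\le j$, the vectors $e_i-e_j$ and $Q_i-\rho_ie_j$ are $\mathcal F$-measurable. The first is a difference of two estimates, and the second equals $Y^i-\rho_if(Y^j)$. Apply (10) to them and use $|e_j|^2\approx v_j$ from (4). This gives (9) for $i\le j$.

For $i>j$, the first relation follows by symmetry. The second follows because the Gaussian vector $Q_i-Q_j$ is independent of $e_j$. ∎

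### Step 3. Reveal the Haar matrix one increment at a time

Recursion (8) can be run by querying $V$ and $V^H$ alternately:
$$\Delta p_0\mapsto V\Delta p_0,\qquad V\Delta q_0\mapsto\Delta q_0,\qquad\Delta p_1\mapsto V\Delta p_1,\qquad\dots$$
Each query is determined by $(x,D,w)$ and the earlier answers.

At any stage, $V$ is known on the span $E$ of the vectors $\Delta p_j,\Delta q_j$ already processed. Given the past, its restriction to $E^\perp$ is a uniformly random isometry onto $(VE)^\perp$. This follows by induction from Haar invariance: revealing the image or preimage of one vector leaves a uniform isometry between the orthogonal complements.

We may therefore generate the process, without changing its law, by answering a query $u$ to $V$ with
$$Vu=V\Pi_Eu+|u-\Pi_Eu|\,\frac{z-\Pi_{VE}z}{|z-\Pi_{VE}z|}.$$
Here $\Pi$ denotes orthogonal projection, and $z$ is a fresh standard Gaussian. Since $\dim E\le2T+1$, we have $\Pi_{VE}z\approx0$. Hence
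$$\Pi_Eu\approx0\ \text{ and }\ |u|^2\approx c\quad\Longrightarrow\quad Vu\approx\sqrt c\,z.\tag{11}$$
The same holds for $V^H$, with $E$ and $VE$ exchanged. At iteration $t$, use the vector $z_t$ of Step 2 for the query to $V$, and $z'_t$ for the query to $V^H$.

Starting from $p_0=\tilde P_0$, we establish in order
$$p_t\approx\tilde P_t\ \overset{\text{(i)}}\Longrightarrow\ Vp_t\approx P_t\ \overset{\text{(ii)}}\Longrightarrow\ Vq_t\approx\tilde Q_t\ \overset{\text{(iii)}}\Longrightarrow\ q_t\approx Q_t\ \overset{\text{(iv)}}\Longrightarrow\ p_{t+1}\approx\tilde P_{t+1}.$$
Each step may use all the earlier relations, and we stop at $q_T\approx Q_T$.

**(i)** By the earlier relations and the first list in Lemma 3, the vectors $\Delta p_0,\Delta q_0,\dots,\Delta p_t$ have limiting Gram matrix $\operatorname{diag}(\Delta\tau_0,\Delta\rho_0,\dots,\Delta\tau_t)$. We check that $\Pi_E\Delta p_t\approx0$.

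If $\Delta\tau_t=0$, this holds because $\Delta p_t\approx0$. Otherwise all earlier diagonal entries are positive, since the scalar recursion in (5) stays constant once an increment vanishes. So $E$ is spanned by asymptotically orthogonal vectors whose norms have positive limits. As $\Delta p_t$ is asymptotically orthogonal to each of them, $\Pi_E\Delta p_t\approx0$.

Now (11) gives $V\Delta p_t\approx\sqrt{\Delta\tau_t}\,z_t=\Delta P_t$.

**(ii)** The map $\mathsf L_t$ is affine, and its linear part has norm bounded uniformly in $N$.

**(iii)** This is the argument of (i) for $V^H$, using the second list in Lemma 3.

**(iv)** This is stability.

Finally, $b_T\approx\rho_Tx+Q_T$, where $Q_T\sim\mathcal{CN}(0,\rho_TI)$ is independent of $x$. By (4), $|\hat x_T-x|^2\approx\psi(\rho_T)$. This proves Proposition 2 and completes the proof of Theorem 1. ∎

**Remark.** For Lipschitz decoders, or when $|x|$ is bounded, (8) gives $|\hat x_T-x|^2\le C_T(1+|x|^2+|w|^2)$. The right side is uniformly integrable by (H1). So in these cases the expected squared error also converges to $\psi(\rho_T)$.

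## 5. A complement: linear codes need no Lipschitz assumption

This section is not part of the proof of Theorem 1. It shows that (4) is automatic for binary linear codes with Gray-mapped QPSK, once the limiting curve is continuous. Sign changes act transitively on such a code.

**Proposition 4.** *Let $x$ be uniform on a finite code in the sphere $|x|=1$, on which a group of real-linear isometries acts transitively. If $\psi_N\to\psi$ pointwise and $\psi$ is continuous at $\rho>0$, then (4) holds at $\rho$.*

*Proof.* Put $Y=Y_\rho$, $f=f_\rho$ and $\omega=1-\psi(\rho)$. Define
$$\Phi(b)=\tfrac1N\log\mathbb E\,e^{2\operatorname{Re}x^Hb},\qquad F(\alpha)=\mathbb E\,\Phi(\alpha x+\sqrt\rho\,z).$$
The density of $Y$ at $b$ is $(\pi\rho)^{-N}\exp\{N(\Phi(b)-|b|^2/\rho-\rho)\}$. The entropy of $\alpha x+\sqrt\rho z$ is at most its cross-entropy against this density. By I-MMSE, this reads
$$F(\alpha)\le\rho+\int_0^{\alpha^2/\rho}(1-\psi_N),$$
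with equality at $\alpha=\rho$. So $\limsup_N[F(\rho+\delta)-F(\rho)]\le2\omega\delta+o(|\delta|)$ as $\delta\to0$ from either side.

By transitivity, the law of $\Phi(\alpha x+\sqrt\rho z)$ given $x$ does not depend on $x$. Also $\Phi$ is $2/\sqrt N$-Lipschitz in the Euclidean norm. By Gaussian concentration, any fixed deviation of this variable from $F(\alpha)$ has exponentially small probability.

Let $\mu_b$ be the posterior (3), and draw $x'$ from $\mu_Y$, independently of $x$ given $Y$. Then
$$\mathbb E\big[e^{2\delta\operatorname{Re}x^Hx'}\mid x,z\big]=e^{N(\Phi(Y+\delta x)-\Phi(Y))}.$$
Apply Chernoff's bound with small $\delta$ of each sign. For every $\varepsilon>0$, the event that $\operatorname{Re}\langle x,x'\rangle$ differs from $\omega$ by more than $\varepsilon$ has probability at most $e^{-cN}$, for some $c>0$ and all large $N$. Averaging over $x'$ gives $\operatorname{Re}\langle x,f(Y)\rangle\approx\omega$.

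Given $Y$, the pair $(x,x')$ has law $\mu_Y\otimes\mu_Y$. By Markov's inequality, with probability tending to one this measure gives the same event mass at most $e^{-cN/2}$. We also have $\mu_{Y'}\le e^{4N|Y'-Y|}\mu_Y$. So if $Y'\approx Y$, the event has vanishing mass under $\mu_Y\otimes\mu_{Y'}$ and $\mu_{Y'}\otimes\mu_{Y'}$ too. Taking means,
$$|f(Y)|^2\approx\operatorname{Re}\langle f(Y),f(Y')\rangle\approx|f(Y')|^2\approx\omega.$$
Hence $f(Y')\approx f(Y)$ and $|f(Y)-x|^2\approx1-\omega=\psi(\rho)$. ∎
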